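\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\FillVol}{\operatorname{FillVol}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Rank and coarse embeddings: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bensaid proved that a product of $k$ geodesic spaces of exponential growth, or a rank $k$ product of symmetric spaces and thick Euclidean buildings without Euclidean factor, does not coarsely embed into a proper cocompact CAT(0) space or a mapping class group of rank less than $k$. We give a short proof of this theorem, of its general form in terms of filling functions, and of its extension to domains with a one-dimensional Euclidean factor. Applying the pigeonhole principle $k$ times, we construct cubes of side $n$ whose opposite faces remain at distance comparable to $n$ in the target. The theorems then follow from classical facts about cubes, due to Lebesgue and Besicovitch.
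\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper contains a short proof that the rank of a symmetric space or a Euclidean building cannot drop under a coarse embedding. We first recall the problem and the existing arguments.

\subsection{Coarse embeddings and the rank}
A map $f:X\to Y$ between metric spaces is a \emph{coarse embedding} if there are non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$, tending to infinity, with
\[
\rho_-(d(x,x'))\le d(f(x),f(x'))\le \rho_+(d(x,x'))\qquad\text{for all }x,x'\in X.
\]
The \emph{rank} of a CAT(0) space is the largest dimension of a flat in it. For a mapping class group, flats are replaced by quasi-isometrically embedded Euclidean spaces. Horospheres give coarse embeddings $\RR^p\to\mathbb H^{p+1}$, so the rank can drop when the domain has a Euclidean factor. Gromov \cite[\S 7.E$_2$]{Gr93} sketched an argument that it cannot drop for products of spaces of exponential growth, and Fisher--Whyte \cite{FW} asked about symmetric spaces.

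Both cases were settled by Bensaid \cite{Ben}. The proof is an induction on filling volumes of thin parallelepipeds. Each step slices a filling current by the co-area formula and, in the irreducible case, decomposes a cycle along a Weyl sector. The conclusion is drawn from isoperimetric theorems of Wenger \cite{We} and Behrstock--Dru\c{t}u \cite{BD}. Later, Bensaid--Nguyen \cite{BN} embedded a product of $k$ trees in every symmetric space or thick building of rank $k$, which reduces the second case to the first. For hierarchically hyperbolic targets, Hagen--Sisto \cite{HaS} obtained finer obstructions to embedding products of trees, by combining counting with differentiation in asymptotic cones.

\subsection{Main results}
As in \cite{Ben}, a \emph{model space} is a product $\RR^p\times S\times B$, where $S$ is a symmetric space of non-compact type and $B$ is a product of Euclidean buildings of bounded geometry. In the domain, we require these buildings to be thick and to have cocompact affine Weyl group. We call $X$ \emph{admissible of order $k\ge1$} if it is either
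\begin{itemize}
\item[(a)] a product $X_1\times\dots\times X_k$ of geodesic spaces of exponential growth, or
\item[(b)] such a model space $S\times B$ of rank $k$, with no Euclidean factor.
\end{itemize}
The first four statements below are Bensaid's theorems.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{Ben}}]\label{thm:rank}
Let $X$ be admissible of order $k$, and let $Y$ be a proper cocompact CAT(0) space or a mapping class group. If $X$ coarsely embeds into $Y$, then $\rank(Y)\ge k$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Ben}}]\label{thm:line}
Let $X$ be admissible of order $k$, and let $Y$ be a model space. If $X\times\RR$ coarsely embeds into $Y$, then $\rank(Y)\ge k+1$.
\end{thm}

\noindent For general targets, the role of the rank is played by the filling functions $\FV^Y_k$, recalled in Section \ref{sec:fill}.

\begin{thm}[{\cite[Theorems 1.9 and 1.10]{Ben}}]\label{thm:fill}
Let $X$ be admissible of order $k\ge2$, and let $Y$ be a complete Lipschitz-connected space of at most exponential growth. If $X$ coarsely embeds into $Y$, then
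\[
\liminf_{\ell\to\infty}\ \FV_k^Y(\ell)\big/\ell^{\frac{k}{k-1}}>0 .
\]
In particular $\FV_k^Y(\ell)$ is not $o\big(\ell^{\frac{k}{k-1}}\big)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.11]{Ben}}]\label{thm:fillline}
Let $X$ be admissible of order $k$, and let $Y$ be as in Theorem \ref{thm:fill}. If $X\times\RR$ coarsely embeds into $Y$, then $\FV_{k+1}^Y(\ell)/\ell\to\infty$. In particular $\FV^Y_{k+1}$ is not linear.
\end{thm}

\noindent We deduce all four from one elementary statement, in which the only assumption on the target is its growth.

\begin{thm}\label{thm:cube}
Let $X$ be admissible of order $k$, let $Y$ have at most exponential growth, and let $f:X\to Y$ be a coarse embedding. There are $L,c>0$ such that, for every large $n$, there is an $L$-Lipschitz map $\phi:\{0,\dots,n\}^k\to X$ for which $f\circ\phi$ sends any two opposite faces to sets at distance at least $cn$.
\end{thm}

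\subsection{Idea of the proof}
Take a box in $X$ and keep one of its faces fixed. If the side transverse to this face has length $m$, there are exponentially many ways, in $m$, to place the opposite face. For small $c$, the $cm$-neighborhood of the image of the fixed face is too small to meet the images of all of them. So we can separate one pair of opposite faces in $Y$. We do this for the $k$ directions in turn. If each side is shorter than the previous one by a large constant factor, the later moves are too small to undo the earlier ones. This proves Theorem \ref{thm:cube}. A cube whose opposite faces are far apart has dimension at least $k$ (Lebesgue) and large filling volume (Besicovitch), and this gives the other theorems.

Boxes with decreasing sides, and the comparison of a family of parallel faces with the growth of $Y$, come from \cite{Gr93,Ben}. For $k=1$ the count is well known; see for instance \cite{HuS,HaS}. What changes here is that the induction keeps track of distances between faces instead of filling volumes, and that walls are chosen once and for all in a model flat. As a result we need no slicing, no decomposition of cycles, and none of \cite{We,BD,BN}. Beyond textbook material, we quote only Theorems \ref{thm:dim} and \ref{thm:leu}. They relate the rank of the target to its dimension and filling functions, and do not involve coarse embeddings. Theorems \ref{thm:fill}--\ref{thm:cube} use neither.

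\subsection{Organization of the paper}
Section \ref{sec:back} fixes the terminology. Section \ref{sec:prod} contains the counting argument and proves Theorems \ref{thm:cube}, \ref{thm:rank} and \ref{thm:fill} in case (a). Section \ref{sec:model} adds the one lemma needed for case (b). Theorems \ref{thm:line} and \ref{thm:fillline} are proved in Section \ref{sec:line}. In Section \ref{sec:further} we observe that the same count answers a question of \cite{Ben}.

\section{Background}\label{sec:back}

\subsection{Growth}
Balls are closed. The distance between two sets is the infimum of the distances between their points. Products carry the $\ell^2$ metric; the $\ell^1$ metric would do equally well.

For $\varepsilon>0$, let $\beta_X^\varepsilon(r)$ be the least $N$ such that every ball of radius $r$ in $X$ is covered by $N$ balls of radius $\varepsilon$. The space $X$ has \emph{at most exponential growth} if, for some $\varepsilon,b>0$, we have $\beta^\varepsilon_X(r)\le e^{br}$ for all large $r$. It has \emph{exponential growth} if moreover, for some $a>0$, we have $\beta^\varepsilon_X(r)\ge e^{ar}$ for all large $r$. Finitely generated groups and geodesic spaces of bounded geometry have at most exponential growth. This covers the targets in Theorems \ref{thm:rank} and \ref{thm:line}.

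\subsection{Charts in symmetric spaces and buildings}\label{sec:charts}
In both cases there is a model Euclidean space $E$, of dimension equal to the rank, and a family of isometric embeddings $E\to X$, which we call \emph{charts}.

Let $X$ be a symmetric space of non-compact type, with base point $o$. Let $G$ be the identity component of its isometry group, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition at $o$, with involution $\theta$. We take for $E$ a maximal abelian subspace of $\mathfrak p$. The charts are the maps $v\mapsto g\exp(v)o$ with $g\in G$. The restricted roots span $E^*$. If $U\neq0$ lies in the root space of $\alpha$, then $U$, $\theta U$ and $[U,\theta U]$ span a $\theta$-stable copy of $\mathfrak{sl}_2(\RR)$, which commutes with $\ker\alpha$ and meets $E$ in the line orthogonal to $\ker\alpha$ \cite[Proposition 6.52]{Kn}.

Let $X$ be a Euclidean building, with its CAT(0) metric and its complete system of apartments; see \cite{AB,KL}. We take for $E$ its Coxeter complex. The charts are the isomorphisms from $E$ onto apartments. If $X$ is thick, every wall of an apartment bounds a third half-apartment, which forms an apartment with each of the two original halves. In terms of charts, this reads as follows.
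\begin{itemize}
\item[(T)] Let $\iota$ be a chart, and let $E^\pm$ be the closed half-spaces bounded by a wall, with reflection $\sigma$. There is a chart $\iota'$, equal to $\iota$ on $E^-$, such that the map given by $\iota$ on $E^+$ and by $\iota'\circ\sigma$ on $E^-$ is an isometric embedding.
\end{itemize}
We call $\iota'$ a \emph{branch} of $\iota$ along this wall.

\subsection{Rank and dimension}
The following is due to Kleiner \cite[Theorems A and C]{Kl} for CAT(0) spaces, and to Behrstock--Minsky \cite[Dimension Theorem]{BM} for mapping class groups.

\begin{thm}\label{thm:dim}
If $Y$ is a proper cocompact CAT(0) space or a mapping class group, then every compact subset of an asymptotic cone of $Y$ has topological dimension at most $\rank(Y)$.
\end{thm}

\subsection{Filling functions}\label{sec:fill}
A space $Y$ is \emph{Lipschitz-connected} if there is $\kappa$ such that, for all $d\ge0$ and $\lambda>0$, every $\lambda$-Lipschitz map $S^d\to Y$ has a $\kappa\lambda$-Lipschitz extension to the ball. CAT(0) spaces have this property.

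Let $Y$ be complete. As in \cite{Ben}, the volume of a Lipschitz simplex $\tau:\Delta\to Y$, with $\Delta\subset\RR^m$, is the mass of the associated current \cite{AK}. We only need the inequalities
\begin{equation}\label{eq:vol}
\Big|\int_\Delta\det D(\pi\circ\tau)\Big|\ \le\ \Vol\tau\ \le\ \mathrm{Lip}(\tau)^m\,|\Delta| ,
\end{equation}
valid for every $\pi:Y\to\RR^m$ with $1$-Lipschitz coordinates. The volume of an integral Lipschitz chain $\sum a_i\tau_i$ is $\sum|a_i|\Vol\tau_i$. For a Lipschitz $(m-1)$-cycle $\Sigma$, let $\FillVol\Sigma$ be the infimum of the volumes of Lipschitz $m$-chains with boundary $\Sigma$. Then $\FV^Y_m(\ell)$ is the supremum of $\FillVol\Sigma$ over such cycles with $\Vol\Sigma\le\ell$.

Theorem \ref{thm:line} relies, as it does in \cite{Ben}, on the following result.

\begin{thm}[Leuzinger \cite{Le}]\label{thm:leu}
If $Y$ is a model space and $m>\rank(Y)$, $m\geq 2$, then $\FV^Y_m(\ell)=O(\ell)$ as $\ell\to\infty$.
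\end{thm}

\noindent (When $m>\dim Y$ this is trivial, since all $m$-chains have volume zero.)

\section{Products of spaces with exponential growth}\label{sec:prod}

\subsection{Boxes and branching}
Given positive integers $n_1,\dots,n_k$, consider the grid
\[
Q=\prod_{j=1}^k\{0,\dots,n_j\}
\]
with the $\ell^1$ metric, and its faces $Q_j^-=\{t_j=0\}$ and $Q_j^+=\{t_j=n_j\}$. An \emph{$L$-box} in $X$ is an $L$-Lipschitz map $\phi:Q\to X$. Its \emph{widths} are
\[
w_j(\phi)=d\big(\phi(Q_j^-),\phi(Q_j^+)\big),\qquad j=1,\dots,k .
\]
The Lipschitz condition can be checked on adjacent points. So if $f$ is a coarse embedding, then $f\phi=f\circ\phi$ is a $\rho_+(L)$-box.

\begin{defn}\label{def:branch}
A space $X$ \emph{branches in $k$ directions} if for every $R>0$ there is $L>0$ such that, for all $n_1,\dots,n_k$, there is a non-empty family $\cF$ of $L$-boxes $Q\to X$ with the following property. For every $\phi\in\cF$ and every $j$, there are $2^{n_j}$ boxes in $\cF$ which agree with $\phi$ on $Q_j^-$ and send $Q_j^+$ to sets at mutual distance $>R$.
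\end{defn}

\begin{lem}\label{lem:exp}
A geodesic space of exponential growth branches in one direction.
\end{lem}

\begin{proof}
Given $R$, choose $L$ so large that $\beta^\varepsilon_X(Ln)\ge2^n\beta_X^\varepsilon(R)$ for all $n\ge1$. Then, for each $n$, some ball $B(o,Ln)$ cannot be covered by fewer than $2^n$ balls of radius $R$. Choosing points one at a time, we find $2^n$ points in it at mutual distance $>R$. Join $o$ to each of them by a geodesic, and cut it into $n$ equal pieces. These $2^n$ paths form the family $\cF$.
\end{proof}

\begin{lem}\label{lem:product}
If $X$ branches in $k$ directions and $X'$ in $k'$ directions, then $X\times X'$ branches in $k+k'$ directions.
\end{lem}

\begin{proof}
Take the boxes $\phi\times\phi'$ with $\phi\in\cF$ and $\phi'\in\cF'$. For a given direction, vary the box in the corresponding factor and keep the other one fixed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}
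By the two lemmas, a product of $k$ geodesic spaces of exponential growth branches in $k$ directions. Case (a) of Theorem \ref{thm:cube} is therefore contained in the next proposition.

\begin{prop}\label{prop:main}
The conclusion of Theorem \ref{thm:cube} holds for every space $X$ that branches in $k$ directions.
\end{prop}

\begin{proof}
Let $\varepsilon,b$ be such that $\beta^\varepsilon_Y(r)\le e^{br}$ for large $r$, and put $c=1/(2b)$. Choose $R$ with $\rho_-(R)>2\varepsilon$. Let $L$ be given by Definition \ref{def:branch}, and put $\Lambda=\rho_+(L)$. Fix an integer $q\ge 2+4\Lambda/c$, and take the sides $n_j=q^{k-j}n$. Summing a geometric series,
\begin{equation}\label{eq:scales}
\Lambda\,(n_{j+1}+\dots+n_k)\le \frac{\Lambda n_j}{q-1}\le\frac{c\,n_j}{4}.
\end{equation}
The cardinality $|Q|$ is polynomial in $n$, and $e^{1/2}<2$. Hence for large $n$ and all $j$,
\begin{equation}\label{eq:count}
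|Q|\,\beta^\varepsilon_Y(cn_j)\le |Q|\,e^{n_j/2}<2^{n_j}.
\end{equation}
Let $\cF$ be the family of boxes provided by Definition \ref{def:branch}.

\begin{claim}\label{claim}
For every $\phi\in\cF$ and every $j$, there is $\phi'\in\cF$ which agrees with $\phi$ on $Q_j^-$ and satisfies $w_j(f\phi')\ge cn_j$.
\end{claim}

Indeed, by \eqref{eq:count}, the $cn_j$-neighborhood of $f\phi(Q_j^-)$ is covered by fewer than $2^{n_j}$ balls of radius $\varepsilon$. Consider the $2^{n_j}$ boxes $\phi'$ of Definition \ref{def:branch}. The sets $f\phi'(Q_j^+)$ are at mutual distance $>2\varepsilon$, so each ball meets at most one of them. One of these sets therefore misses the neighborhood, which proves the claim.

Start from any $\phi_0\in\cF$. For $j=1,\dots,k$, let $\phi_j$ be obtained by applying the claim to $\phi_{j-1}$ in direction $j$. Put $\phi=\phi_k$, and fix $j$. For $t\in Q$, write $\bar t=(t_1,\dots,t_j,0,\dots,0)$. This point lies in $Q_l^-$ for all $l>j$, so $\phi(\bar t)=\phi_j(\bar t)$. By \eqref{eq:scales},
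\[
d\big(f\phi(t),f\phi_j(\bar t)\big)\le cn_j/4 .
\]
If $t$ belongs to $Q_j^-$ or to $Q_j^+$, then $\bar t$ belongs to the same face. Consequently
\[
w_j(f\phi)\ge w_j(f\phi_j)-cn_j/2\ge cn/2 .
\]
The map $t\mapsto\phi(q^{k-1}t_1,\dots,qt_{k-1},t_k)$ on $\{0,\dots,n\}^k$ is the required cube, with constants $q^{k-1}L$ and $c/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
This subsection and the next use only the conclusion of Theorem \ref{thm:cube}. They will thus apply to case (b) as well, after Section \ref{sec:model}.

For large $n$, we have boxes $\psi_n=f\phi_n:\{0,\dots,n\}^k\to Y$ with a common Lipschitz constant and with all widths at least $cn$. After composing with isometries of $Y$, we may assume that the points $\psi_n(0)$ stay in a bounded set. Let $Y_\omega$ be an asymptotic cone of $Y$ with scaling factors $1/n$. The formula
\[
\psi(x)=\big(\psi_n(\lfloor nx_1\rfloor,\dots,\lfloor nx_k\rfloor)\big)_n
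\]
defines a Lipschitz map $\psi:[0,1]^k\to Y_\omega$, which sends opposite faces to sets at distance at least $c$.

Suppose that $\rank(Y)<k$. By Theorem \ref{thm:dim}, the image of $\psi$ has dimension $<k$. It then has a finite cover by closed sets of diameter $<c$, with no point in more than $k$ of them. Their preimages form a finite closed cover of $[0,1]^k$ in which no member meets two opposite faces. By Lebesgue's covering theorem \cite[Theorem IV 2]{HW}, any such cover has a point in $k+1$ members. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:fill}}
The following lemma is Besicovitch's inequality for fillings, with its usual proof; compare \cite[\S7]{Gr83}.

\begin{lem}\label{lem:bes}
Let $Y$ be complete and Lipschitz-connected, and let $m\ge2$ and $\Lambda>0$. There is $C$ with the following property. If $\psi$ is a $\Lambda$-box in $Y$ with sides $n_1,\dots,n_m$ and all widths $>C$, then there is a Lipschitz $(m-1)$-cycle $\Sigma$ in $Y$ with
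\[
\Vol\Sigma\le C\sum_{j}\prod_{l\ne j}n_l
\qquad\text{and}\qquad
\FillVol\Sigma\ge\prod_{j}\big(w_j(\psi)-C\big).
\]
\end{lem}

\begin{proof}
Cut $\bar Q=\prod_j[0,n_j]$ into unit cubes, and extend $\psi$ over the successive skeleta using Lipschitz-connectedness. We obtain a $\Lambda'$-Lipschitz map $\bar\psi:\bar Q\to Y$, where $\Lambda'$ depends only on $\Lambda$, $m$ and $Y$. Put $C=\max\big(2\sqrt m\,\Lambda',\,2(\Lambda')^{m-1}\big)$. Triangulating $\bar Q$, we view $\bar\psi$ as a Lipschitz chain $\Omega_0$. Let $\Sigma=\partial\Omega_0$. The bound on $\Vol\Sigma$ follows from \eqref{eq:vol}.

Every point of a face $\bar Q_j^\pm$ of $\bar Q$ is within $\sqrt m$ of $Q_j^\pm$. So $\bar\psi(\bar Q_j^-)$ and $\bar\psi(\bar Q_j^+)$ are at distance at least $D_j=w_j(\psi)-C$. Define $\pi:Y\to\prod_j[0,D_j]$ by the $1$-Lipschitz coordinates
\[
\pi_j(y)=\min\big\{d\big(y,\bar\psi(\bar Q_j^-)\big),\,D_j\big\}.
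\]
For a Lipschitz $m$-chain $\Omega=\sum a_i\tau_i$, set $J(\Omega)=\sum a_i\int\det D(\pi\circ\tau_i)$. By \eqref{eq:vol} we have $|J(\Omega)|\le\Vol\Omega$. By Stokes' formula, $J(\Omega)$ depends only on $\partial\Omega$. Hence $\FillVol\Sigma\ge J(\Omega_0)$.

The map $\pi\circ\bar\psi$ sends each face of $\bar Q$ into the corresponding face of $\prod_j[0,D_j]$. So does the straight-line homotopy from it to the diagonal linear map between these two boxes. It thus has degree one, and
\[
J(\Omega_0)=\int_{\bar Q}\det D(\pi\circ\bar\psi)=\prod_jD_j.\qedhere
\]
\end{proof}

Apply the lemma to the cubes $f\phi$ of Theorem \ref{thm:cube}. For all large $n$, we get
\[
\FV_k^Y\big(Ck\,n^{k-1}\big)\ge(cn-C)^k .
\]
Since $\FV^Y_k$ is non-decreasing, Theorem \ref{thm:fill} follows. \qed

\section{Model spaces without Euclidean factor}\label{sec:model}

\noindent To treat case (b), it remains to prove that $S\times B$ branches in as many directions as its rank. By Lemma \ref{lem:product}, we may consider one factor at a time.

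\begin{lem}\label{lem:wall}
Let $X$ be a symmetric space of non-compact type, or a thick Euclidean building with cocompact affine Weyl group. Let $k$ be its rank, and let $R>0$. There are affine coordinates $t_1,\dots,t_k$ on $E$ with the following property. For every chart $\iota$, every $j$ and every integer $m\ge1$, there are $2^m$ charts which agree with $\iota$ on $\{t_j=0\}$ and send $\{t_j=m\}$ to sets at mutual distance $>R$.
\end{lem}

\begin{proof}
We write $\delta_j$ for the distance between the hyperplanes $\{t_j=0\}$ and $\{t_j=1\}$.

\smallskip
\noindent\emph{Symmetric spaces.} Choose linearly independent roots $\alpha_1,\dots,\alpha_k$, and put $t_j=\alpha_j/N$ with $N$ large. By $G$-invariance we may assume that $\iota(v)=\exp(v)o$. Let $H=\iota(\ker\alpha_j)$, and let $U\ne0$ lie in the root space of $\alpha_j$. By Section \ref{sec:charts}, $\ker\alpha_j\oplus\mathfrak{sl}_2(\RR)$ is a $\theta$-stable subalgebra of $\mathfrak g$. The orbit of $o$ under the corresponding group is a totally geodesic, hence convex, product $H\times M$. Here $M$ is a hyperbolic plane through $o$, whose curvature does not depend on $N$. The one-parameter group generated by $U+\theta U$ fixes $H$ pointwise and rotates $M$ about $o$. Moreover $\iota(\{t_j=m\})=H\times\{y\}$, where $y\in M$ is at distance $m\delta_j$ from $o$.

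Compose $\iota$ with the rotations by the multiples of $2\pi/2^m$. The resulting charts agree with $\iota$ on $\{t_j=0\}$. They send $\{t_j=m\}$ to the sets $H\times\{y'\}$, where $y'$ runs over $2^m$ equally spaced points on a circle of radius $m\delta_j$. In curvature $-1$, the distance $d$ between consecutive points satisfies
\[
\sinh(d/2)=\sinh(m\delta_j)\sin(\pi/2^m)\ge 2^{1-m}\sinh(m\delta_j),
\]
and the general case follows by scaling. So $d>R$ for all $m\geq1$, once $N$, and hence $\delta_j$, is large enough.

\smallskip
\noindent\emph{Buildings.} The affine Weyl group is cocompact, so the normals of the walls span $E$, and every wall belongs to an infinite family of equally spaced parallel walls. We can therefore choose the coordinates so that $\{t_j=l\}$ is a wall for all $j$ and all $l\in\mathbb Z$. Keeping only every $N$-th wall, we may assume that all $\delta_j>R$.

Start with the list consisting of $\iota$ alone. For $l=0,\dots,m-1$ in turn, replace each chart of the list by two: itself, and a branch along $\{t_j=l\}$ which agrees with it on $\{t_j\le l\}$. This produces $2^m$ charts, all equal to $\iota$ on $\{t_j\le0\}$.

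Let $\iota_1,\iota_2$ be two of them, and let $l$ be the step at which they parted. The later steps change nothing on $\{t_j\le l+1\}$. On this half-space, $\iota_1$ and $\iota_2$ thus coincide with some chart and with its branch along $\{t_j=l\}$, in this order, say. Let $\sigma$ be the reflection in this wall, and define $h:E\to X$ by
\[
h=\iota_1\ \text{ on }\{t_j\ge l\},\qquad h=\iota_2\circ\sigma\ \text{ on }\{t_j\le l\}.
\]
The map $h$ is isometric on both half-spaces. By (T), it is also isometric on the slab $\{|t_j-l|\le1\}$. It therefore sends lines to local geodesics, and these are geodesics because $X$ is CAT(0) \cite[Proposition II.1.4]{BH}. So $h$ is an isometric embedding, and the sets
\[
\iota_1(\{t_j=m\})=h(\{t_j=m\}),\qquad \iota_2(\{t_j=m\})=h(\{t_j=2l-m\})
\]
are at distance $2(m-l)\delta_j>R$.
\end{proof}

Use these coordinates to view $Q$ as a subset of $E$, and let $\cF$ consist of the restrictions of all charts to $Q$. These are $L$-boxes, where $L$ is the length of the longest coordinate vector. Lemma \ref{lem:wall}, with $m=n_j$, says that $\cF$ satisfies Definition \ref{def:branch}. By Lemma \ref{lem:product} and Proposition \ref{prop:main}, Theorem \ref{thm:cube} holds in case (b). This completes the proofs of Theorems \ref{thm:rank} and \ref{thm:fill}. \qed

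\section{Adding a line to the domain}\label{sec:line}

\subsection{Proof of Theorem \ref{thm:fillline}}
Let $f:X\times\RR\to Y$ be a coarse embedding. Theorem \ref{thm:cube}, applied to $f(\cdot,0)$, gives cubes $\phi:\{0,\dots,n\}^k\to X$. Put $h=\lfloor\sqrt n\rfloor$, and define a box with sides $n,\dots,n,h$ by
\[
\psi(t,u)=f(\phi(t),u).
\]
It is a $\Lambda$-box, with $\Lambda$ independent of $n$, and its widths satisfy
\[
w_j(\psi)\ge cn-2\Lambda h\quad(j\le k),\qquad w_{k+1}(\psi)\ge\rho_-(h).
\]
For all large $n$, Lemma \ref{lem:bes} with $m=k+1$ yields
\[
\FV^Y_{k+1}\big(C(k+1)\,n^k\big)\ge (cn/2)^k\,\big(\rho_-(h)-C\big).
\]
Since $\rho_-(h)\to\infty$ and $\FV_{k+1}^Y$ is non-decreasing, $\FV^Y_{k+1}(\ell)/\ell\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:line}}
A model space is complete, Lipschitz-connected and of at most exponential growth. If its rank were at most $k$, Theorem \ref{thm:leu} with $m=k+1$ would contradict Theorem \ref{thm:fillline}. \qed

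\begin{rem}
The lower bound of Lemma \ref{lem:bes} also holds for fillings by an integral current $T$: replace $J(\Omega)$ by $T(1,\pi_1,\dots,\pi_m)$. One may therefore use the linear inequality of Peteranderl \cite[Theorem 1.2]{Pe} in place of Theorem \ref{thm:leu}. This extends Theorem \ref{thm:line} to complete CAT(0) targets of at most exponential growth and finite asymptotic Nagata dimension, with the asymptotic rank in place of the rank.
\end{rem}

\section{A further consequence}\label{sec:further}

\noindent Question 6.2 of \cite{Ben} asks whether an admissible space of order $k$ can coarsely embed into $Y\times\RR^p$, where $Y$ is a model space of rank $k-1$. The inequality \eqref{eq:count} has enough room to absorb such a factor. Say that $P$ has \emph{subexponential growth} if $\beta_P^\varepsilon(r)=e^{o(r)}$ for some $\varepsilon$.

\begin{cor}
Let $P$ have subexponential growth. In Theorems \ref{thm:rank} and \ref{thm:fill}, it is enough to assume that $X$ coarsely embeds into $Y\times P$.
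\end{cor}

\begin{proof}
Write $f=(f_Y,f_P)$, and use the same $\varepsilon$ for $Y$ and $P$. It suffices to obtain the conclusion of Theorem \ref{thm:cube} for $f_Y$. We follow the proof of Proposition \ref{prop:main}, now with $\rho_-(R)>4\varepsilon$.

The $2^{n_j}$ boxes $\phi'$ in the proof of Claim \ref{claim} agree at the origin. So their images under $f_P$ lie in a single ball $A$ of radius $O(n)$. Let $V$ be the $cn_j$-neighborhood of $f_Y\phi(Q_j^-)$. For large $n$, the set $V\times A$ is covered by at most $|Q|\,e^{n_j/2}e^{o(n)}<2^{n_j}$ sets of diameter at most $4\varepsilon$. Some $f\phi'(Q_j^+)$ misses $V\times A$, and then $f_Y\phi'(Q_j^+)$ misses $V$. This is Claim \ref{claim} for $f_Y$, and the rest of the proof is unchanged.
\end{proof}

Together with Theorem \ref{thm:leu}, this answers the question in the negative. For example, $\mathrm{SL}_3(\RR)/\mathrm{SO}_3(\RR)$ does not coarsely embed into any $\mathbb H^m\times\RR^p$. Obstructions that are insensitive to a subexponential factor were obtained earlier, by other methods, by Hume--Mackay--Tessera \cite{HMT}, in particular between products of trees.

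\end{document}
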